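# Chiral separation of merging branes: exact exponents and a universal bound from the Compton wavelength

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the separation between left- and right-handed fermion modes behaves when two domain walls at $\pm d$ merge. From numerical fits, Pinheiro and Almeida proposed a law $d^{\gamma}$, with $\gamma\approx0.96$ fixed by the Jackiw–Rebbi index. We show that this law does not hold, and we derive the laws that do. In their model of superposed Schrödinger potentials, every concave wall has a critical Yukawa coupling. Above it the separation saturates, and at it the separation vanishes linearly. Below it the separation vanishes as $(d-d_c)^{1/2}$ at a finite distance $d_c$. For the sine-Gordon wall a closed formula gives $1.2544+0.942\,d^2+O(d^4)$, which reproduces their data. We then treat the Dirac equation of a kink–antikink pair with bulk mass $m$, where universality does hold. For every monotone wall and every $d>0$, the separation lies between $1/m$ and $1/m+4md^2$. The Yukawa overlap is $1-8m^2d^2+o(d^2)$, whatever the wall profile. For walls of finite nonzero width the separation approaches the Compton wavelength $1/m$ with exponent exactly $3$, and for concave walls it is strictly increasing in $d$.

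## I. Introduction

Domain walls offer a dynamical way to confine fermions to four dimensions [1]. The mechanism goes back to Jackiw and Rebbi [2], who found that a fermion whose mass changes sign binds a zero mode. With two walls, the two chiralities can sit at different places in the extra dimension. Their separation then suppresses masses and Yukawa couplings [3,4].

Widely separated walls are under good analytical control [5], and a kink–antikink pair is known to bind a fermion [6]. For the mass of this state, Gontier and Van Den Bosch proved a sharp lower bound [7], and weak-coupling expansions are given in Refs. [8,9]. These results concern the spectrum. The position of the two chiralities when the walls overlap is a separate question.

Recently, Pinheiro and Almeida [10] studied this question for the sine-Gordon (sG) and double sine-Gordon (DsG) walls. They fitted exponents $\gamma\in[0.930,0.985]$ and concluded that the chiral separation scales as $d^\gamma$ when $d\to0^+$, with $\gamma$ determined by the index $N_{\rm JR}$. They also noted a saturation at small $d$, and left the derivation of $\gamma$ open. Their earlier fit [11] gave a negative exponent for a different, bilayer-graphene operator, which we do not consider.

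In this paper we solve the merging problem for whole classes of wall profiles. For the observable of Ref. [10], Theorem 1 shows that the exponent is $0$, $1$ or $1/2$. All three values occur with $N_{\rm JR}=1$, for one and the same scalar kink, and the sG and DsG walls have $\gamma=0$. The potential used in Ref. [10] does not come from a Dirac operator, so we also solve the problem for the Dirac equation itself. Theorems 2–4 give a sharp profile-independent bound, the merging laws with their amplitudes, and monotonicity in $d$.

Physically, two walls cannot bring the chiralities of their lightest bound fermion closer than the bulk Compton wavelength. The quantity with a universal rate is the Yukawa overlap, and the rate depends only on the bulk mass.

Section II sets up the framework, Section III the walls and Section IV the two-wall backgrounds. Section V develops the method. Section VI states and proves the results, which are discussed in Sections VII and VIII. Two calculations are placed in appendices.

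## II. Jackiw–Rebbi framework and braneworld fermion localisation

### A. The (1+1)-dimensional system

A Dirac fermion with a static mass profile $M(x)$ has stationary modes satisfying

$$
Af_R=Ef_L,\qquad A^\dagger f_L=Ef_R,\qquad A=\partial_x+M .\tag{1}
$$

For a single wall we write $M=\phi$, with the Yukawa coupling absorbed in $\phi$ and $\phi(\pm\infty)=\pm m$. Such a wall has $N_{\rm JR}=1$, and

$$
A^\dagger A=-\partial_x^2+m^2-w,\qquad w=m^2-\phi^2+\phi' .\tag{2}
$$

### B. Mapping to five dimensions

In a flat five-dimensional bulk, $x$ is the extra coordinate. The functions $f_{L,R}$ are then the chiral profiles of a four-dimensional fermion of mass $E$. We normalise each of them to one. The Yukawa coupling to a scalar with a flat profile is proportional to

$$
Y=\int f_Lf_R\,dx\le1 .\tag{3}
$$

### C. The chiral separation observable

The chiral separation is the distance between the centroids of the two normalised profiles,

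$$
\Delta=|\langle x\rangle_R-\langle x\rangle_L| .\tag{4}
$$

It is called $|\Delta_{\rm abs}|$ in Ref. [10]. Below, $a\sim b$ means $a/b\to1$.

## III. Scalar field models

We use three nested classes of walls.

- A wall is *monotone* if $\phi$ is nondecreasing. Asymmetry, steps and power-law tails are allowed.
- It is *regular* if $\phi$ is smooth and odd, $\phi'>0$, and all derivatives of $\phi$ decay exponentially. Then $w$ is even and positive.
- It is *concave* if it is regular and $\phi''\le0$ for $x>0$. Then $w'=\phi''-2\phi\phi'<0$ for $x>0$.

We measure the width of a wall by

$$
\xi=\frac1{2m^2}\int(m^2-\phi^2)\,dx .\tag{5}
$$

The Pöschl–Teller walls $\phi=\ell\tanh x$, with $\ell>0$, are concave. They have $m=\ell$, $\xi=1$ and $w=\ell(\ell+1)\,\mathrm{sech}^2x$. The sG fermion potential of Ref. [10] is the case $\ell=1$.

The DsG kink $\vartheta$ solves $\vartheta'=\sqrt{2V(\vartheta)}$ with $\vartheta(0)=\pi$, where

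$$
V=1-\cos\vartheta+\varepsilon(1-\cos2\vartheta),\qquad\varepsilon\ge0 .
$$

Its fermion potential is constructed numerically in Ref. [10]. We cover both standard couplings: the direct one, $\phi=g(\vartheta-\pi)$, and the supersymmetric one, $m^2-w=V''(\vartheta)$.

## IV. Two-kink configurations and fermionic potentials

### A. Superposed potentials

Reference [10] works with

$$
H_d=-\partial_x^2+m^2-W_d,\qquad W_d(x)=w(x+d)+w(x-d).\tag{6}
$$

Let $\psi_0$ be the even ground state. Let $\psi_1$ be the next bound state, which is odd, when it exists. We take both to be normalised and positive for $x>0$. The chiral modes of Ref. [10] are $(\psi_0\pm\psi_1)/\sqrt2$, so Eq. (4) becomes

$$
\Delta_S(d)=4\int_0^\infty x\,\psi_0\psi_1\,dx>0 .\tag{7}
$$

### B. Superposed Dirac masses

For a regular wall, the expectation value of $H_d$ in the zero mode of the wall at $d$ equals $-\langle w(x+d)\rangle<0$. Hence $H_d$ is never of the form $A^\dagger A$.

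A Dirac fermion with one chirality on each wall requires a kink and an antikink. We take the usual additive profile

$$
M=m-v,\qquad v=\phi(x+d)-\phi(x-d),\qquad \alpha\equiv\int v\,dx=4md .\tag{8}
$$

For a monotone wall $v\ge0$. We write $\Delta_D$ for the separation (4) of the lightest mode of Eq. (1).

## V. Analytical method

### A. The binding ratio

Define

$$
\eta(d)=\sup_{\chi(0)=0}\frac{\int_0^\infty W_d\,\chi^2dx}{\int_0^\infty\chi'^2dx},\qquad\eta_0=\eta(0).\tag{9}
$$

By the variational principle, $\psi_1$ exists exactly when $\eta(d)>1$. Since $\int_0^\infty xW_d\,dx<\infty$, the numerator is a compact quadratic form and the supremum is attained. A nonnegative maximiser solves $-\chi''=W_d\chi/\eta$ with $\chi'(\infty)=0$. It is therefore strictly increasing, and it is bounded because $W_d$ decays exponentially.

**Lemma 1.** For a concave wall, $\eta(d)$ is continuous, strictly increasing and unbounded.

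*Proof.* Continuity follows from $\chi(x)^2\le x\int\chi'^2$. For a fixed increasing $\chi$ with $\chi(0)=0$, and for $d>0$, integration by parts gives

$$
\partial_d\int_0^\infty W_d\chi^2dx=2\int_0^\infty[w(x-d)-w(x+d)]\,\chi\chi'\,dx>0 .\tag{10}
$$

Using the maximiser at a smaller separation as a trial function at a larger one proves strict monotonicity. The trial function $\min(x,d)$ gives $\eta(d)\ge d\int_0^\infty w\,dx$. ∎

The next lemma applies the standard theory of coupling thresholds [12] to the observable (7). Write the eigenvalue of $\psi_1$ as $m^2-\kappa^2$.

**Lemma 2.** Suppose that $\eta=1$ at some value of the separation and the Yukawa coupling. Let $\chi$ be the maximiser there, with $\chi(\infty)=1$, and let $\psi_0$ be the ground state there. As this point is approached with $\eta>1$,

$$
\Delta_S\sim4\sqrt\kappa\int_0^\infty x\,\psi_0\chi\,dx .\tag{11}
$$

Moreover, $\kappa$ extends to a smooth function of the parameters that vanishes at this point. For either parameter $t$,

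$$
\partial_t\kappa=\int_0^\infty\partial_tW\,\chi^2dx .\tag{12}
$$

If $\partial_tW\equiv0$ at the point, Eq. (12) also holds with $\partial_t^2$ on both sides.

*Proof.* The Jost solution is defined by

$$
j(x)=e^{-\kappa x}-\int_x^\infty\frac{\sinh\kappa(y-x)}{\kappa}\,W(y)j(y)\,dy .
$$

If $W=O(e^{-\nu x})$, iteration shows that $j$ is smooth in the parameters and in $\kappa>-\nu/2$. It also gives $e^{\kappa x}j=1+O(e^{-\nu x})$, locally uniformly. Odd bound states correspond to zeros of $j(0)$ with $\kappa>0$. At the threshold $j=\chi$.

There, $\partial_\kappa j$ solves the same equation as $\chi$ and behaves as $-x$ at infinity. Constancy of the Wronskian gives $\chi'(0)\,\partial_\kappa j(0)=1$. The function $u=\partial_tj$ obeys $(\chi u'-\chi'u)'=-\partial_tW\chi^2$, so

$$
\chi'(0)\,\partial_tj(0)=-\int_0^\infty\partial_tW\chi^2dx .
$$

If $\partial_tW\equiv0$, the same computation applies to $\partial_t^2j$. The implicit function theorem now gives a unique small zero $\kappa$, with the stated derivatives. The bottom of the odd spectrum is continuous in $W$, so this zero belongs to $\psi_1$.

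Finally, $2\int_0^\infty j^2dx=\kappa^{-1}+O(1)$. Hence $\psi_1/\sqrt\kappa\to\chi$, pointwise and boundedly on $x\ge0$. The ground state converges with uniform exponential decay, and Eq. (11) follows. ∎

### B. The chiral ratio

In this subsection $M=m-v$, where $v\ge0$ is any bounded, integrable, nonzero function. Put $N(x)=\int_{-\infty}^xv$ and $\alpha=N(\infty)$.

The operator $A$ is invertible. Its inverse has the nonnegative kernel $\exp(-\int_y^xM)$, supported on $x>y$. It differs from $(\partial_x+m)^{-1}$ by a compact operator, so the essential spectrum of $A^\dagger A$ starts at $m^2$. For $f=e^{N-k|x|}$ and small $k>0$,

$$
\|Af\|^2-m^2\|f\|^2=\int(k^2-2mv)f^2dx<0 .
$$

There is therefore a lightest mode, with $E=\|A^{-1}\|^{-1}\in(0,m)$. The kernel of $(A^\dagger A)^{-1}$ is strictly positive. By the Perron–Frobenius theorem [13], this mode is unique and $f_L,f_R>0$. The form of the kernel also shows that $E$ does not increase when $v$ increases.

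We define

$$
\sigma=\ln\frac{f_R}{f_L},\quad P=\frac{f_Lf_R}{E},\quad c=E\cosh\sigma,\quad q=E\sinh\sigma,\quad h=m-c,
$$

and we define $\sigma_0>0$ by $E\cosh\sigma_0=m$. The variable $\sigma$ is a reparametrisation of the Prüfer angle used in Ref. [7]. Equation (1) and the normalisation become

$$
\sigma'=2(c-M)=2(v-h),\qquad P'=f_L^2-f_R^2=-2qP,\qquad\int cP\,dx=1 .\tag{13}
$$

**Lemma 3.** We have $|\sigma|\le\sigma_0$ and $\sigma(\pm\infty)=\pm\sigma_0$. In addition,

$$
\delta\equiv\alpha-\sigma_0=\int h\,dx>0,\qquad 0\le h\le2mN(\alpha-N),\tag{14}
$$

$$
P(x)=\int\mathrm{sgn}(y-x)\tanh\sigma(y)\,c(y)P(y)\,dy\le\tanh\sigma_0 .\tag{15}
$$

*Proof.* Equation (13) gives $\sigma'\ge2(E\cosh\sigma-m)$. If $\sigma>\sigma_0$ somewhere, $\sigma$ diverges a finite distance to the right. If $\sigma<-\sigma_0$ somewhere, it diverges a finite distance to the left. Both contradict $f_{L,R}>0$. Thus $|\sigma|\le\sigma_0$ and $h\ge0$.

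Since $\sigma$ is bounded and $v$ is integrable, $h$ is integrable. Hence $\sigma$ has limits at $\pm\infty$, and these are zeros of $h$. The decay of $P$ in Eq. (13) selects $\sigma(\pm\infty)=\pm\sigma_0$. In particular $P$ decays exponentially and $h\not\equiv0$.

Integrating the equation for $\sigma$ gives $\delta=\int h$ and

$$
u_+\equiv\frac{\sigma_0+\sigma}2=N-\int_{-\infty}^xh,\qquad u_-\equiv\frac{\sigma_0-\sigma}2=\alpha-N-\int_x^\infty h .\tag{16}
$$

Using $\sinh u\le u\cosh u$ and $u_++u_-=\sigma_0$, we find

$$
h=2E\sinh u_+\sinh u_-\le2Eu_+u_-\cosh\sigma_0\le2mN(\alpha-N).\tag{17}
$$

For Eq. (15), integrate $P'=-2cP\tanh\sigma$ from each end of the line and average the two results. ∎

The inequality $\sigma_0\le\alpha$, that is $E\ge m/\cosh\alpha$, is the known bound of Ref. [7], Proposition A.3.

## VI. Results

### A. Classification for superposed potentials

**Theorem 1.** For a concave wall, exactly one of the following holds.

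(a) If $\eta_0>1$, then $\psi_1$ exists for all $d\ge0$, and $\Delta_S=\Delta_0+O(d^2)$ with $\Delta_0>0$. Thus $\gamma=0$, and the local exponent $\partial\ln\Delta_S/\partial\ln d$ is $O(d^2)$.

(b) If $\eta_0=1$, then $\psi_1$ exists for all $d>0$, and $\gamma=1$:

$$
\Delta_S\sim4d\left(-2\int_0^\infty w'\chi\chi'dx\right)^{1/2}\int_0^\infty x\psi_0\chi\,dx .\tag{18}
$$

(c) If $\eta_0<1$, there is a $d_c>0$ such that $\psi_1$ exists exactly for $d>d_c$. As $d\to d_c^+$,

$$
\Delta_S\sim4\sqrt{d-d_c}\left(2\int_0^\infty[w(x-d_c)-w(x+d_c)]\chi\chi'dx\right)^{1/2}\int_0^\infty x\psi_0\chi\,dx .\tag{19}
$$

Here $\chi$ and $\psi_0$ are the threshold functions of Lemma 2, and both amplitudes are positive. For the family $g\phi$ there is a unique $g_c>0$ such that (a), (b) and (c) hold for $g>g_c$, $g=g_c$ and $g<g_c$, respectively.

*Proof.* The statements about the existence of $\psi_1$ follow from Lemma 1.

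In case (a), both eigenvalues are simple and isolated near $d=0$, so they depend smoothly on $d$. On $x\ge0$ the eigenfunctions are normalised Jost solutions, with uniform exponential decay. Thus $\Delta_S$ is smooth in $d$. It is even because $H_{-d}=H_d$, and it is positive at $d=0$ by Eq. (7).

In case (b), $W_d=2w+d^2w''+O(d^4)$. Lemma 2 gives

$$
\kappa\sim d^2\int_0^\infty w''\chi^2dx=-2d^2\int_0^\infty w'\chi\chi'dx .
$$

The coefficient is positive because $w'<0$ and $\chi,\chi'>0$. Equation (11) then gives Eq. (18).

In case (c), Eqs. (10) and (12) show that $\kappa$ vanishes linearly at $d_c$ with positive slope. Equation (11) gives Eq. (19).

For the wall $g\phi$ we have $w=g^2(m^2-\phi^2)+g\phi'$. Hence $\eta_0$ increases continuously and strictly from $0$ to $\infty$ with $g$. ∎

The expansion in (a) did not use concavity. It holds whenever $\eta_0>1$ and $w$ is even, positive, smooth and exponentially decaying together with its derivatives.

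### B. The sine-Gordon and double sine-Gordon models

*a. Pöschl–Teller walls.* The function $\chi=\tanh x$ solves $-\chi''=2\,\mathrm{sech}^2x\,\chi$ and is positive for $x>0$. It is therefore the maximiser at $d=0$, and $\eta_0=\ell(\ell+1)$. The critical coupling is

$$
\ell_c=\frac{\sqrt5-1}2 .
$$

At $\ell_c$ we have $w=\mathrm{sech}^2x$ and $\psi_0=\mathrm{sech}\,x/\sqrt2$. The two integrals in Eq. (18) are elementary, and they give

$$
\kappa\sim\frac8{15}d^2,\qquad\Delta_S\sim\frac{4\pi}{\sqrt{15}}\,d .\tag{20}
$$

For $\ell>\ell_c$, define $\lambda>1$ by $\lambda(\lambda+1)=2\ell(\ell+1)$. Appendix A shows that $\Delta_S=\Delta_0[1+c_2d^2+O(d^4)]$, with

$$
\Delta_0=\sqrt{2(\lambda-1)}\left[\frac{\Gamma(\lambda-\frac12)}{\Gamma(\lambda)}\right]^2,\tag{21}
$$

$$
c_2=\frac{\lambda+1}{(2\lambda+1)(2\lambda+3)}\left[\frac{3(2\lambda-1)}2+\frac{\lambda(3-\lambda)}{\lambda-1}+2\lambda(2\lambda-3)\Omega\right].\tag{22}
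$$

Here $\Omega=(\ln\Gamma)'(\lambda)-(\ln\Gamma)'(\lambda-\frac12)$.

*b. The sG wall.* For $\ell=1$ we have $\lambda=(\sqrt{17}-1)/2$. Rounding the coefficients,

$$
\Delta_S=1.2544+0.942\,d^2+O(d^4).\tag{23}
$$

This formula has no free parameter. It agrees with the three smallest separations tabulated in Ref. [10] to every printed digit:

| $d$ | Eq. (23) | Table III of Ref. [10] |
|---|---|---|
| 0.075 | 1.260 | 1.260 |
| 0.125 | 1.269 | 1.269 |
| 0.250 | 1.313 | 1.313 |

*c. The DsG wall with direct coupling.* Any regular wall with $\phi'\le m^2$ has $\eta_0>1$. To see this, put $t=\phi/m$ and $\chi=\sin(\pi t/2)$. Then

$$
\int_0^\infty\chi'^2dx\le\frac{\pi^2m}8<m\left(\frac53-\frac2{\pi^2}\right)=2m\int_0^1(2-t^2)\chi^2dt\le\int_0^\infty2w\chi^2dx .
$$

For the DsG wall, $m=\pi g$ and $\phi'\le2g\sqrt{1+\varepsilon}$. So $\gamma=0$ whenever $m\ge2\sqrt{1+\varepsilon}/\pi$. This includes the values $m=2$, $\varepsilon\le0.4$ of Ref. [10].

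*d. The DsG wall with supersymmetric coupling.* Put $y=-\cos(\vartheta/2)$ and $S=\sqrt{1+4\varepsilon y^2}$. Then $y'=(1-y^2)S$ and $w=2(1-y^2)(1+16\varepsilon y^2)$. The trial function $\chi=y$ gives

$$
\eta_0\ge\frac{4\int_0^1y^2S\,dy}{\int_0^1(1-y^2)S\,dy}\ge2 .
$$

The last step uses $\int_0^1(3y^2-1)S\,dy\ge0$, which holds because $S$ is nondecreasing. Again $\gamma=0$, now for every $\varepsilon\ge0$.

### C. The Compton bound for the Dirac equation

**Theorem 2.** Let $M=m-v$, with $v\ge0$ bounded, integrable and nonzero. The lightest mode satisfies $\Delta_D=Y/E$ and

$$
0<m\Delta_D-1\le\delta\tanh\sigma_0\le\frac{\alpha^2}4 .\tag{24}
$$

In particular, for every monotone wall and every $d>0$,

$$
\frac1m<\Delta_D(d)\le\frac1m+4md^2 .\tag{25}
$$

The constant $1/m$ is optimal for each wall.

*Proof.* By Eq. (13),

$$
\Delta_D=-\int xP'dx=\int P\,dx=\frac YE .
$$

Subtracting the normalisation $\int cP\,dx=1$ from $m\Delta_D$ gives

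$$
m\Delta_D-1=\int Ph\,dx .\tag{26}
$$

By Lemma 3, this is positive and at most $\delta\tanh\sigma_0$. Also $\delta\tanh\sigma_0\le(\alpha-\sigma_0)\sigma_0\le\alpha^2/4$. Setting $\alpha=4md$ gives Eq. (25), and letting $d\to0$ proves optimality. ∎

### D. Universality of the merging limit

**Theorem 3.** For every monotone wall, as $d\to0^+$,

$$
Y=1-8m^2d^2+o(d^2).\tag{27}
$$

If the width $\xi$ is finite, then

$$
\Delta_D=\frac1m+64\,m^3\xi\,d^3+o(d^3).\tag{28}
$$

If instead the wall is odd and $m-\phi\sim am\,x^{-p}$ at $+\infty$, with $a>0$ and $0<p\le1$, then with $\alpha=4md$,

$$
m\Delta_D-1\sim
\begin{cases}
a\,p\,\Gamma(1-p)\,(2m)^p\,\alpha^{2+p},&p<1,\\[2pt]
2am\,\alpha^3\ln(1/\alpha),&p=1 .
\end{cases}\tag{29}
$$

*Proof.* Put $F=(m+\phi)/2m$. From Eq. (8),

$$
F_d(x)\equiv\frac{N(x)}\alpha=\frac1{2d}\int_{-d}^dF(x+t)\,dt .
$$

We first show that $\delta=o(\alpha)$. Restrict $v$ to $[-R,R]$, and call the remaining area $\alpha_R$. This cannot lower $E$, so it cannot raise $\sigma_0$. Applying Eq. (14) to the restricted profile gives

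$$
\sigma_0\ge\alpha_R-mR\alpha_R^2 .
$$

Now $\alpha_R/\alpha=F_d(R)-F_d(-R)$ tends to $1$ as $R\to\infty$, uniformly for $d\le1$. Letting $d\to0$ and then $R\to\infty$ gives $\sigma_0\sim\alpha$.

It follows that $E/m=1-\alpha^2/2+o(\alpha^2)$, in agreement with the weak-coupling results [8,9]. Equation (24) gives $m\Delta_D=1+o(\alpha^2)$. Multiplying the two proves Eq. (27).

Next, Eq. (16) gives, uniformly in $x$,

$$
\sigma/\alpha=2F_d-1+o(1).\tag{30}
$$

By Eq. (15), $P\le\alpha$. The probability density $cP$ is therefore at most $m\alpha$, and its weight in any fixed interval tends to zero. Outside a large interval, Eq. (30) makes $\sigma(y)/\alpha$ as close as we wish to $\mathrm{sgn}\,y$. Equation (15) then yields $P(x)/\alpha\to1$ for every $x$.

Equations (16) and (17) give $h/\alpha^2\to2mF(1-F)$ at every continuity point of $\phi$. For $d\le1$ they also give

$$
Ph/\alpha^3\le2m\,F(x+1)\,[1-F(x-1)] .
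$$

The right side is integrable when $\xi<\infty$. Dominated convergence in Eq. (26) gives

$$
\frac{m\Delta_D-1}{\alpha^3}\to2m\int F(1-F)\,dx=m\xi ,
$$

which is Eq. (28). Equation (29) is proved in Appendix B. ∎

### E. Monotonicity at all separations

**Theorem 4.** For a concave wall, $\Delta_D'(d)>0$ for every $d>0$.

*Proof.* Here $M$ is even and $M<m$. For $x>0$ we have $M'=\phi'(x-d)-\phi'(x+d)\ge0$. By uniqueness of the mode, $\sigma$ is odd and $P$ is even.

Shift $M\to M+\mu$, and let a dot denote $\partial_\mu$ at $\mu=0$. The eigenvalue is simple and isolated, so $E$ is smooth in $(\mu,d)$, and so are $f_{L,R}$ as elements of $H^1(\mathbb R)$. In particular $\dot P$ and $P\dot\sigma$ vanish at infinity. The Hellmann–Feynman formula gives $\partial_\mu\ln E=\int P=\Delta_D$ and $\partial_d\ln E=\int P\,\partial_dM$. Equating mixed derivatives,

$$
\Delta_D'(d)=-\int[\phi'(x+d)+\phi'(x-d)]\,\dot P\,dx .\tag{31}
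$$

It suffices to show that $\dot P<0$ on $x\ge0$. We do so in four steps, using Eq. (13) throughout.

*Step 1: $\sigma'>0$.* We have $\sigma''=2q\sigma'-2M'$, so $(P\sigma')'=-2PM'$. Hence $P\sigma'=2\int_x^\infty PM'>0$. Thus $\sigma>0$ for $x>0$, and $c$ is strictly increasing there.

*Step 2: $\dot\sigma<0$ for $x>0$.* Since $\dot E=\Delta_DE$, differentiation of the equation for $\sigma$ gives

$$
(P\dot\sigma)'=2P(\Delta_Dc-1).
$$

The function $P\dot\sigma$ vanishes at $0$ and at $\infty$, and $\Delta_Dc-1$ is strictly increasing. So $P\dot\sigma$ first falls and then rises, and it is negative in between.

*Step 3: $\dot q\ge0$.* Put $G=P\dot q/c=P(\Delta_D\tanh\sigma+\dot\sigma)$. By the equation of Step 2,

$$
G'=P(\Delta_DB-2),\qquad B=2E\,\mathrm{sech}\,\sigma+\sigma'\,\mathrm{sech}^2\sigma .
$$

When we differentiate $B$ and insert $\sigma''=2E\sigma'\sinh\sigma-2M'$, the terms proportional to $E$ cancel:

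$$
B'=-2\,\mathrm{sech}^2\sigma\,\big(M'+\sigma'^2\tanh\sigma\big)\le0 .
$$

Since $G(0)=G(\infty)=0$, the function $G$ first rises and then falls. Hence $G\ge0$.

*Step 4: $\dot P<0$.* Put $k=\int_0^x\dot q\ge0$ and $r=\dot P(0)/P(0)$, so that $\dot P=(r-2k)P$. Differentiate the normalisation $\int_0^\infty cP\,dx=\frac12$ and use $c=q\coth\sigma$. This gives

$$
\frac r2=\int_0^\infty P(2kc-\dot c)\,dx=\int_0^\infty\left[-(Pk)'\coth\sigma+\frac{Pq\dot\sigma}{\sinh^2\sigma}\right]dx .
$$

We integrate the first term by parts. There is no boundary term at $0$, because $k=O(x^2)$ and $\sigma'(0)>0$. There is none at infinity, because $2Pk=rP-\dot P\to0$. Therefore

$$
\frac r2=-\int_0^\infty\frac{P\,(k\sigma'-q\dot\sigma)}{\sinh^2\sigma}\,dx<0
$$

by Steps 1–3. Hence $\dot P=(r-2k)P<0$. ∎

## VII. Discussion

### A. Interpretation of the fitted exponent

The fits of Ref. [10] extend into the regime of separated walls, where $\Delta_S\simeq2d$ and the logarithmic slope is close to one. At the other end, the first two rows of their table give a slope of about $0.014$, consistent with Eq. (23). The expression $2d(\sinh2d-2d)/(\sinh2d+2d)$, quoted there as the exact sG separation, behaves as $2d^3/3$. It therefore cannot equal Eq. (7).

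Restricting to a finite window does not make the exponent topological. Fix a concave wall and $0<d_1<d_2$, and lower $g$ towards the value at which $\eta(d_1)=1$. Lemma 2 gives $\Delta_S(d_1)\to0$, while Lemma 1 shows that $\Delta_S(d_2)$ has a positive limit. The mean logarithmic slope across the window grows without bound, although $N_{\rm JR}=1$ throughout.

The overlap $2d/\sinh2d$ computed in Ref. [10] is exact in a different background, the reflectionless pair of Dashen, Hasslacher and Neveu [14]:

$$
M=\coth2d-\tanh(x+d)+\tanh(x-d).
$$

Here $f_{R,L}\propto\mathrm{sech}(x\mp d)$, $E=1/\sinh2d$ and $\Delta_D=2d$. This checks the identity $\Delta_D=Y/E$. The separation tends to zero only because the bulk mass $m=\coth2d$ diverges, as Theorem 2 requires.

### B. Braneworld implications

*a. A minimal chiral splitting.* Theorem 2 applies to any integrable, bounded depression of the bulk mass, including several walls at arbitrary positions. The chiralities of the lightest mode always remain more than $1/m$ apart. Equivalently, $Y>E/m$, so the overlap cannot be suppressed more strongly than the mass.

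*b. A profile-independent Yukawa law.* Both the exponent and the amplitude in Eq. (27) are independent of the shape, symmetry and tails of the wall. The overlap tends to one, so the divergence $Y\propto d^{\gamma-1}$ suggested in Ref. [10] does not occur.

*c. Where the profile enters.* The shape first appears in the approach of $\Delta_D$ to $1/m$. A short-range wall contributes only through its width $\xi$. A long-range tail changes the exponent from $3$ to $2+p$.

### C. Universality and critical phenomena

The model of superposed potentials has a true critical point, at $(g,d)=(g_c,0)$. Near it, for Pöschl–Teller walls, Lemma 2 and Eq. (20) give

$$
\Delta_S\sim\pi\sqrt{2\kappa},\qquad\kappa=\lambda-1+\tfrac8{15}d^2+O\big(|\lambda-1|d^2+d^4\big),
$$

wherever $\kappa>0$. We used that $\kappa=\lambda-1$ exactly at $d=0$. This formula contains all three cases of Theorem 1. The class is decided by whether the merged well binds an odd state, which the index does not detect.

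## VIII. Conclusions and outlook

We have replaced the fitted law $\Delta\propto d^{0.96}$ by exact results. For superposed potentials, the exponent of a concave wall is $0$, $1$ or $1/2$ according to the Yukawa coupling, and the sG and DsG walls saturate. For the Dirac equation, the separation exceeds the Compton wavelength for every monotone wall. It approaches that value as $d^3$ for finite nonzero width, and monotonically for concave walls. The Yukawa overlap obeys $1-Y\sim8m^2d^2$ for all monotone walls.

These results concern static, additive backgrounds in a flat bulk. Three questions remain open.

*a. Warped geometry.* When the bulk gap closes, the massive mode becomes a resonance, and its chiral separation needs a new definition.

*b. Moving walls.* The binding vanishes as $d\to0$, so the adiabatic approximation cannot be assumed during a collision.

*c. Monotonicity of $\Delta_S$.* Theorem 4 uses the first-order structure of the Dirac equation. We have not proved its analogue for superposed potentials.

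## Appendix A: The Pöschl–Teller expansion

Put $s=\mathrm{sech}\,x$ and $\Lambda=\lambda(\lambda+1)$. Then

$$
-W_d=-\Lambda s^2+d^2\Lambda(3s^4-2s^2)+O(d^4).
$$

At $d=0$ the two states are $\psi_n\propto s^\lambda\sinh^nx$, with $n=0,1$. Write the perturbed states as $\psi_n(1+d^2u_n)$, and define $T_nu=-u''-2(\psi_n'/\psi_n)u'$. First-order perturbation theory, in the form of Dalgarno and Lewis [15], requires $T_nu_n+\Lambda(3s^4-2s^2)$ to be constant. Direct differentiation gives

$$
T_ns^2=(4\lambda+6)s^4-4(\lambda+1-n)s^2,\qquad T_n\ln s=(2\lambda+1)s^2-2(\lambda-n).
$$

Hence $u_n=a_0s^2+b_n\ln s$, with

$$
a_0=-\frac{3\Lambda}{4\lambda+6},\qquad b_n=\frac{2\Lambda(3n-\lambda)}{(2\lambda+1)(2\lambda+3)} .
$$

The required integrals over the real line are

$$
J_{00}(z)=\int s^{2z}dx=\frac{\sqrt\pi\,\Gamma(z)}{\Gamma(z+\frac12)},
$$

$$
J_{11}(z)=\int s^{2z}\sinh^2x\,dx=\frac{J_{00}(z)}{2z-2},\qquad J_{01}(z)=\int x\,s^{2z}\sinh x\,dx=\frac{J_{00}(z-\frac12)}{2z-1}.
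$$

Evaluating $\Delta_0=2J_{01}/\sqrt{J_{00}J_{11}}$ at $z=\lambda$ gives Eq. (21).

Let $\langle\cdot\rangle_{ij}$ denote the average weighted by the integrand of $J_{ij}(\lambda)$. Then

$$
c_2=\langle u_0+u_1\rangle_{01}-\langle u_0\rangle_{00}-\langle u_1\rangle_{11}.
$$

Inserting $s^2$ shifts $z$ by one, and inserting $\ln s$ acts as $\frac12\partial_z$. This yields

$$
2\langle s^2\rangle_{01}-\langle s^2\rangle_{00}-\langle s^2\rangle_{11}=-\frac{2\lambda-1}{\lambda(2\lambda+1)},
$$

$$
\langle\ln s\rangle_{01}-\langle\ln s\rangle_{00}=-\Omega,\qquad\langle\ln s\rangle_{01}-\langle\ln s\rangle_{11}=-\Omega+\frac1{2(\lambda-1)} .
$$

Substituting $a_0$ and $b_n$ gives Eq. (22).

## Appendix B: Long-range walls

Equation (13) implies $(Ph)'=-2vqP$. For an odd wall, integrating Eq. (26) by parts gives

$$
m\Delta_D-1=4\int_0^\infty x\,v\,qP\,dx .\tag{32}
$$

Fix $0<\theta<1$. We always have $|q|\le m\tanh\sigma_0\le m\alpha$. By Eq. (30), there is an $R$ such that $q\ge(1-\theta)m\alpha$ for all $x\ge R$ and all small $d$. Therefore

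$$
e^{-2m\alpha(x-R)}\le\frac{P(x)}{P(R)}\le e^{-2(1-\theta)m\alpha(x-R)},\qquad x\ge R,
$$

and $P(R)\sim\alpha$. The interval $[0,R]$ contributes only $O(\alpha^3)$ to Eq. (32).

For the rest, use $v=\alpha F_d'$ and $1-F_d\sim\frac a2x^{-p}$, which holds uniformly for $d\le1$. As $k\to0^+$,

$$
\int_R^\infty xe^{-kx}F_d'\,dx=\int_R^\infty(1-kx)e^{-kx}(1-F_d)\,dx+O(1)\sim
\begin{cases}
\frac a2\,p\,\Gamma(1-p)\,k^{p-1},&p<1,\\[2pt]
\frac a2\ln(1/k),&p=1 .
\end{cases}
$$

Taking $k=2m\alpha$ and $k=2(1-\theta)m\alpha$ bounds Eq. (32) from both sides. Letting $d\to0$ and then $\theta\to0$ proves Eq. (29).
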